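\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Daugavet property for vector-valued Lipschitz functions]{A short proof of the Daugavet property in spaces of vector-valued Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Medina and Rueda Zoca about a metric space $M$ and a non-zero Banach space $X$:
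\begin{enumerate}
\item If $M$ is a length space, then $\Lip(M,X)$ has the Daugavet property, and hence so does $\mathcal F(M)\pten X$.
\item If $M$ is unbounded or not uniformly discrete, then $\mathcal F(M)\pten X$ is octahedral.
\end{enumerate}
Both come from one estimate for a convex combination of two Lipschitz maps whose weight varies slowly with the logarithm of the distance to a point.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the space $\Lip(M,X)$ of Lipschitz maps from a metric space $M$ into a Banach space $X$. Medina and Rueda Zoca \cite{mr} showed that it has the Daugavet property for every $X$ as soon as $M$ is a length space, which settled questions raised in \cite[Question 1]{gpr18} and \cite[Remark 3.8]{lr2020}. Our purpose is to prove their theorem directly from the definitions. The whole argument consists of two lemmata of a few lines each and the short Section~\ref{section:Daugavet}.

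\subsection{Motivation and background}

The \emph{Daugavet property} of a Banach space, named after \cite{dau}, is the requirement that
\begin{equation}\label{eq:Daugavet}
\Vert I+T\Vert=1+\Vert T\Vert
\end{equation}
for all bounded rank-one operators $T$ on the space. Its study in spaces of Lipschitz functions began with Werner's question about the unit square \cite[Section 6]{wer}. For real-valued functions, Ivakhno, Kadets and Werner \cite{ikw} established the property over length spaces. Garc\'ia-Lirola, Proch\'azka and Rueda Zoca \cite{gpr18} then proved that no other complete metric space will do.

The scalar argument modifies a function near a few points and repairs it by McShane's extension theorem, which fails for vector-valued maps. Accordingly, the first vector-valued results assumed an extension property, either of the pair $(M,X)$ \cite[Proposition 3.11]{gpr18} or of $M$ itself \cite{rueda22}. These assumptions were removed in \cite[Theorem 1]{mr}, which is the main result that we reprove. It is stated there for complete $M$, but completeness will play no role.

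\begin{Theorem}[Medina and Rueda Zoca]\label{theo:main}
Let $M$ be a length space and let $X$ be a Banach space. Then $\Lip(M,X)$ has the Daugavet property.
\end{Theorem}

Given norm-one maps $f$ and $g$, the task is to make $g$ steep where $f$ is steep, while hardly changing its norm or its value under a given functional. The proof in \cite{mr}, the only one we know of in this generality, goes as follows. Spreading locality \cite{ikw} supplies infinitely many points near which $f$ is steep, and $g$ is perturbed so as to be injective on them. Next, $g$ is flattened near each point by composing it with a self-map of $X$ that collapses a ball (a map credited there to F.~Talimdjioski and R.~Smith). A bump obtained from McShane's theorem is added on the flat part, and the norm of the sum is estimated. Finally, one applies a criterion for weakly null sequences from \cite{ccgmr19} and a characterisation of the Daugavet property by weakly convergent nets.

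We avoid these steps by using $f$ itself as the bump. A single point $p$ at which $f$ is steep is enough. On an annulus about $p$ we slide from $g$ to $f$ and back, with a weight that varies slowly in $\log d(\cdot,p)$. Lemma~\ref{lemma:mix} shows that this hardly increases the Lipschitz constant. The same lemma, applied to many disjoint annuli at once, shows that a functional cannot be lowered appreciably by each of the modifications. Since the modified map \emph{equals} $f$ at the relevant points, \eqref{eq:Daugavet} can be checked by evaluation.

Several of the ideas have a history. Making many disjoint modifications of $g$ is the strategy of \cite[Theorem 3.1]{ikw}, also followed in \cite{mr}. Shrinking annuli about one point were used for real-valued functions by Haller, Ostrak and P\~oldvere \cite{hop}, together with scalar extension formulae and the de Leeuw transform. Weights depending on the logarithm of the distance are familiar from Kalton's decomposition of Lipschitz-free spaces \cite[Section 4]{kalton}. In embedding theory, maps are glued by radial convex combinations in \cite{bl08}, and by slowly varying logarithmic weights, with almost no loss, in \cite{oo19}. A radial cut-off also occurs in \cite[Section 4]{mr}, for a different purpose. Lemma~\ref{lemma:point} is a form of the known fact that, on a length space, pointwise Lipschitz constants control the global one (see e.g.\ \cite{dj10}). Our contribution is the combination of these ideas into a direct proof of Theorem~\ref{theo:main}.

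Lemma~\ref{lemma:mix} also gives \cite[Theorem 2]{mr}, which answered \cite[Question 3.2 (1)]{blr18}. We include this in Section~\ref{section:octahedral}, which is not needed for Theorem~\ref{theo:main}.

\begin{Theorem}[Medina and Rueda Zoca]\label{theo:octa}
Let $M$ be a metric space which is unbounded or not uniformly discrete, and let $X$ be a non-zero Banach space. Then $\mathcal F(M)\pten X$ is octahedral.
\end{Theorem}

\subsection{Terminology}

Scalars are real, except in Remark~\ref{rem:complex}. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. A metric space $(M,d)$ comes with a base point $0$, and we put $\rho(x):=d(x,0)$. The space $\Lip(M,X)$ consists of the Lipschitz maps $h:M\to X$ with $h(0)=0$, normed by the least Lipschitz constant. In particular, $\Vert h(x)\Vert\leq\Vert h\Vert\rho(x)$. For any $p\in M$, the map $h\mapsto h-h(p)$ is a linear isometry onto the corresponding space with base point $p$, and it leaves all differences $h(y)-h(x)$ unchanged. We may therefore move the base point whenever convenient.

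We call $M$ a \emph{length space} if the distance between any two points is the infimum of the lengths $\ell(\gamma)$ of the continuous curves $\gamma:[0,1]\to M$ joining them. We call it \emph{uniformly discrete} if the distances between distinct points are bounded away from zero.

The remaining notions are used only in Corollary~\ref{cor:tensor} and Section~\ref{section:octahedral}. The Lipschitz-free space $\mathcal F(M)$ is the closed span of the evaluations $\delta_x$ in $\Lip(M,\R)^*$. The dual of the projective tensor product $\mathcal F(M)\pten X$ is isometrically $\Lip(M,X^*)$, under the pairing $\langle h,\delta_x\otimes v\rangle=h(x)(v)$ (see e.g.\ \cite[Section 2]{rueda22}). A Banach space $Z$ is \emph{octahedral} if, given $u_1,\dots,u_n\in S_Z$ and $\ep>0$, some $w\in S_Z$ satisfies $\Vert u_i+w\Vert\geq 2-\ep$ for all $i$.

\section{Lipschitz functions on metric spaces}

We begin with the estimate that replaces all extension arguments.

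\begin{lemma}\label{lemma:mix}
Let $M$ be a metric space, let $f,g\in B_{\Lip(M,X)}$ and let $\lambda:\R\to[0,1]$ be $\ep$-Lipschitz. Define $h_\lambda(0):=0$ and
\[
h_\lambda(x):=g(x)+\lambda(\log\rho(x))\,\bigl(f(x)-g(x)\bigr)\qquad(x\neq0).
\]
Then $\Vert h_\lambda\Vert\leq1+2\ep$.
\end{lemma}

\begin{proof}
As $h_\lambda(y)$ is a convex combination of $f(y)$ and $g(y)$, we have $\Vert h_\lambda(y)-h_\lambda(0)\Vert\leq d(y,0)$. Now let $0<\rho(x)\leq\rho(y)$, and put $a:=\lambda(\log\rho(x))$ and $b:=\lambda(\log\rho(y))$. Then
\[
h_\lambda(y)-h_\lambda(x)=b\bigl(f(y)-f(x)\bigr)+(1-b)\bigl(g(y)-g(x)\bigr)+(b-a)\bigl(f(x)-g(x)\bigr).
\]
The first two terms together have norm at most $d(x,y)$. Since $\log t\leq t-1$, the third has norm at most
\[
\ep\log\frac{\rho(y)}{\rho(x)}\cdot2\rho(x)\leq2\ep\bigl(\rho(y)-\rho(x)\bigr)\leq2\ep\, d(x,y).\qedhere
\]
\end{proof}

The length hypothesis enters only through the next lemma, whose proof is the classical ``rising sun'' argument.

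\begin{lemma}\label{lemma:point}
Let $M$ be a length space, let $f\in\Lip(M,X)$ and let $0<c<\Vert f\Vert$. Then there are $p\in M$ and a sequence $y_k\to p$ in $M\setminus\{p\}$ with $\Vert f(y_k)-f(p)\Vert>c\,d(y_k,p)$ for all $k$.
\end{lemma}

\begin{proof}
Since $M$ is a length space, there is a curve $\gamma$ with $\Vert f(\gamma(1))-f(\gamma(0))\Vert>c\,\ell(\gamma)$. Put $L(t):=\ell(\gamma|_{[0,t]})$ and
\[
A:=\{t\in[0,1]:\Vert f(\gamma(t))-f(\gamma(0))\Vert\leq cL(t)\}.
\]
Then $0\in A$ and $1\notin A$. As $f\circ\gamma$ is continuous and $L$ is non-decreasing, $s:=\sup A$ belongs to $A$, so $s<1$. For $s<t\leq1$ we have $t\notin A$, and the triangle inequality gives
\[
\Vert f(\gamma(t))-f(\gamma(s))\Vert>cL(t)-cL(s)\geq c\,d(\gamma(t),\gamma(s)).
\]
In particular $\gamma(t)\neq\gamma(s)$. Take $p:=\gamma(s)$ and $y_k:=\gamma(s+(1-s)/k)$.
\end{proof}

\section{Daugavet property in $\Lip(M,X)$}\label{section:Daugavet}

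\begin{proof}[Proof of Theorem~\ref{theo:main}]
Write a rank-one operator on $\Lip(M,X)$ as $Th=\mu(h)f$, where $\Vert f\Vert=1$ and $\mu$ is a functional with $\Vert\mu\Vert=\Vert T\Vert$. Fix $0<\ep<1/2$ and choose $g\in B_{\Lip(M,X)}$ with $\mu(g)>\Vert T\Vert-\ep$.

Apply Lemma~\ref{lemma:point} with $c=1-\ep$, and make $p$ the base point. Then $\Vert f(y_k)\Vert>(1-\ep)\rho(y_k)$ and $t_k:=\log\rho(y_k)\to-\infty$. Passing to a subsequence, we may assume that $t_{k+1}<t_k-2/\ep$ for all $k$. The tent functions
\[
\lambda_k(t):=\max\{0,\,1-\ep|t-t_k|\}
\]
then have disjoint supports. Let $h_k:=h_{\lambda_k}$ be the maps given by Lemma~\ref{lemma:mix} for $f$ and $g$. Thus $\Vert h_k\Vert\leq1+2\ep$, and $h_k(y_k)=f(y_k)$ because $\lambda_k(t_k)=1$.

For every $n$, the function $\lambda_1+\dots+\lambda_n=\max_{k\leq n}\lambda_k$ is again $\ep$-Lipschitz with values in $[0,1]$. Lemma~\ref{lemma:mix} therefore also gives
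\[
\Bigl\Vert\sum_{k=1}^n(h_k-g)\Bigr\Vert=\Vert h_{\lambda_1+\dots+\lambda_n}-g\Vert\leq2+2\ep.
\]
Hence the series $\sum_k\mu(h_k-g)$ has bounded partial sums, and one of its terms must exceed $-\ep$. For that index $k$ we have $\mu(h_k)>\Vert T\Vert-2\ep$.

Finally, $h_k+Th_k$ takes the value $(1+\mu(h_k))f(y_k)$ at $y_k$, so
\[
(1+2\ep)\Vert I+T\Vert\geq\Vert h_k+Th_k\Vert\geq|1+\mu(h_k)|\,\frac{\Vert f(y_k)\Vert}{\rho(y_k)}\geq(1+\Vert T\Vert-2\ep)(1-\ep).
\]
Letting $\ep\to0$ yields $\Vert I+T\Vert\geq1+\Vert T\Vert$. The reverse inequality is trivial.
\end{proof}

As in \cite{mr}, the theorem passes to the predual.

\begin{corollary}\label{cor:tensor}
If $M$ is a length space and $X$ is a non-zero Banach space, then $\mathcal F(M)\pten X$ has the Daugavet property.
\end{corollary}

\begin{proof}
If $T$ is a rank-one operator on $\mathcal F(M)\pten X$, then $T^*$ is a rank-one operator on $\Lip(M,X^*)$. By Theorem~\ref{theo:main}, $\Vert I+T\Vert=\Vert I+T^*\Vert=1+\Vert T\Vert$.
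\end{proof}

\begin{remark}\label{rem:complex}
The proof of Theorem~\ref{theo:main} also covers complex scalars. Choose $g$ and $k$ by means of $\operatorname{Re}\mu$, and use $|1+\mu(h_k)|\geq1+\operatorname{Re}\mu(h_k)$ in the last display.
\end{remark}

\section{Octahedrality of $\mathcal F(M)\pten X$}\label{section:octahedral}

Here the functionals may be taken to be finitely supported, so one annulus suffices.

\begin{proof}[Proof of Theorem~\ref{theo:octa}]
Let $u_1,\dots,u_n\in S_{\mathcal F(M)\pten X}$ and $\ep>0$. By density we may assume that each $u_i$ is a finite sum of tensors $\delta_x\otimes v$ with $x$ in a fixed finite set $N\subseteq M$ containing $0$. There are distinct points $p,y\in M$ such that
\begin{equation}\label{eq:scales}
|\log d(x,p)-\log d(y,p)|\geq1/\ep\qquad\text{for all }x\in N\setminus\{p\}.
\end{equation}
Indeed, if $M$ is unbounded, take $p=0$ and $y$ far away. If $N$ contains a cluster point of $M$, let $p$ be that point and take $y$ close to it. In the remaining case $M$ is not uniformly discrete, and there is $r>0$ such that each point of $N$ is at distance at least $r$ from every other point of $M$. Then any pair with $0<d(y,p)\leq re^{-1/\ep}$ will do.

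Choose $g_i\in S_{\Lip(M,X^*)}$ with $\langle g_i,u_i\rangle=1$, and $v\in S_X$, $v^*\in S_{X^*}$ with $v^*(v)=1$. Apply Lemma~\ref{lemma:mix}, with base point $p$, to
\[
f=d(\cdot,p)\,v^*,\qquad g=g_i-g_i(p),\qquad\lambda(t)=\max\{0,\,1-\ep|t-\log d(y,p)|\}.
\]
By \eqref{eq:scales}, the resulting map agrees with $g_i-g_i(p)$ on $N$. Adding the constant $g_i(p)$ to it, we get $h_i\in\Lip(M,X^*)$ with
\[
\Vert h_i\Vert\leq1+2\ep,\qquad h_i=g_i\text{ on }N,\qquad h_i(y)-h_i(p)=d(y,p)\,v^*.
\]
The tensor $w:=\frac{\delta_y-\delta_p}{d(y,p)}\otimes v$ has norm one and does not depend on $i$, and $\langle h_i,u_i\rangle=\langle h_i,w\rangle=1$. Consequently $\Vert u_i+w\Vert\geq2/(1+2\ep)$ for every $i$. Since $\ep$ was arbitrary, the space is octahedral.
\end{proof}

\end{document}
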